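# Indistinguishability in fragments of the calculus of relations: a P / PSPACE / EXPTIME trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher, Gyssens, Leinders, Van den Bussche, Van Gucht and Vansummeren characterized indistinguishability in the fragments of the calculus of relations that contain the empty relation, identity, union, intersection and composition. They showed that it is decidable in polynomial time, and asked what happens when some of these operations are left out. We classify all fragments that contain composition. By an explicit syntactic criterion, indistinguishability is in P, PSPACE-complete, or EXPTIME-complete. In the last case distinguishing expressions can require exponential degree. We also give a degree-by-degree back-and-forth characterization for every fragment. The EXPTIME lower bounds rest on a polynomial-size representation of an arbitrary symmetric ternary relation by compositions of binary relations.

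## 1. Introduction

### 1.1 Setting

Fix a finite nonempty set $\Lambda$ of relation names. A *structure* is a set $V$ with one binary relation for each name. We use the sixteen symbols
$$\Omega=\{0,\,1,\,1',\,0',\,\cup,\,\cap,\,-,\,{}^c,\,{}^{-1},\,\pi_1,\,\pi_2,\,\bar\pi_1,\,\bar\pi_2,\,\circ,\,/,\,\backslash\}.$$
The constants denote the empty, full, identity and diversity relations. The symbols $-$, ${}^c$, ${}^{-1}$ and $\circ$ denote difference, complement, converse and composition. We also write $\overline X$ for $X^c$. The projections $\pi_1X$ and $\pi_2X$ are the identity relations on the domain and on the range of $X$. The coprojections and residuals are
$$\bar\pi_iX=1'-\pi_iX,\qquad X/Y=\overline{\overline X\circ Y^{-1}},\qquad Y\backslash X=\overline{Y^{-1}\circ\overline X}.$$

For $F\subseteq\Omega$, the fragment $\mathcal L(F)$ consists of the expressions built from $\Lambda$ and $F$. No symbol is included by default. The *weight* $\|o\|$ of a symbol $o$ is 1 for composition, residuals, projections and coprojections, and 0 otherwise. The *degree* of an expression is the largest total weight along a branch of its syntax tree, as in [8].

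Given two structures with node sets $V_1,V_2$, put $E=V_1^2\sqcup V_2^2$ and call its elements *arrows*. The operations act on subsets of $E$ separately in the two structures, so every expression $e$ has a value $[\![e]\!]\subseteq E$. Values of expressions of $\mathcal L(F)$ are called *definable*.

Write $p\preceq_Fq$ if every definable set containing $p$ contains $q$. Write $p\equiv_Fq$ if both $p\preceq_Fq$ and $q\preceq_Fp$. The two *indistinguishability problems* for $F$ take as input two finite structures and arrows $p\in V_1^2$, $q\in V_2^2$. They ask whether $p\preceq_Fq$ and whether $p\equiv_Fq$.

### 1.2 Previous results

The full calculus has the expressive power of three-variable logic [15]. Equivalence in that logic is described by a pebble game and is P-complete [9].

For fragments, the most general result I know is that of Fletcher et al. [8]. It assumes
$$F\supseteq\{0,1',\cup,\cap,\circ\}.$$
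Under this assumption, they characterize indistinguishability at each degree by simulations or bisimulations between arrows, and deduce a polynomial-time algorithm. They also observe that $F=\{\circ\}$ gives equivalence of finite automata, which is PSPACE-complete. The other fragments are left open in their Sections 1 and 7.

Related work gives games for extensions of PDL with intersection [7] and studies the complexity of definability by path queries [3]. I know of no earlier classification beyond [8], and no earlier EXPTIME lower bound for any fragment.

### 1.3 Results

Say that $F$ *negates* if it contains ${}^c$, or contains both $0'$ and a residual. Divide the sets $F$ into three classes.

* **Class I.** At least one of the following holds:
  * $F$ contains $-$;
  * $F$ contains both $\cap$ and $\cup$;
  * $F$ negates and contains $\cap$ or $\cup$;
  * $F$ contains $\cap$ and no residual.
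* **Class II.** $F$ contains none of $\cap,\ -,\ {}^c,\ /,\ \backslash$.
* **Class III.** All other $F$.

**Theorem 1 (trichotomy).** *Let $\circ\in F\subseteq\Omega$ and $|\Lambda|\ge2$. Both indistinguishability problems for $F$ are*

1. *in P, if $F$ is in Class I;*
2. *PSPACE-complete, if $F$ is in Class II;*
3. *EXPTIME-complete, if $F$ is in Class III.*

*In Classes I and II, whenever $p\not\preceq_Fq$, this is witnessed by an expression of degree $|E|^{O(1)}$. In Class III there are $\varepsilon>0$ and arbitrarily large instances in which $p\not\preceq_Fq$ but every expression distinguishing $p$ from $q$ has degree at least $2^{|E|^\varepsilon}$.*

For example, $\{0,1',\cup,\cap,\circ,/\}$ is in P by [8]. Deleting either $\cup$ or $\cap$ makes the problem EXPTIME-complete. The fragments $\{\circ,{}^c\}$ and $\{\circ,/\}$ are also EXPTIME-complete.

Theorem 1 contains the polynomial-time theorem of [8] and the observation about $\{\circ\}$. What is new is the classification of all the remaining fragments with composition, above all Class III.

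The characterizations in [8] are greatest fixed points of polynomial-time conditions on tuples of bounded length. Since P $\ne$ EXPTIME, no fragment with composition in Class III has a characterization of that kind. Section 2 shows that *sets* of arrows give a characterization for every $F$, with or without composition. That part is easy. The main work is in Sections 5 and 6.

I do not classify the complexity of fragments without composition. The assumption $|\Lambda|\ge2$ is used only for lower bounds. With one name, the case $\{\circ\}$ becomes equivalence of unary automata, which is coNP-complete [14].

## 2. A characterization for every fragment

We use the idea of formula-size games [1, 10]. In this section, until the last paragraph, structures may be infinite.

A *position* is a pair $(A,B)$ of subsets of $E$. An expression $e$ *separates* it if $A\subseteq[\![e]\!]\subseteq\overline B$.

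Regard relation names and constants as nullary operations. Every operation is monotone or antitone in each argument. For an $r$-ary operation $o$, an *$o$-move* from $(A,B)$ is a list of positions $(A_i,B_i)_{1\le i\le r}$ such that
$$A\subseteq o(L_1,\dots,L_r),\qquad o(U_1,\dots,U_r)\subseteq\overline B.$$
Here $(L_i,U_i)=(A_i,\overline{B_i})$ at a monotone argument, and $(L_i,U_i)=(\overline{B_i},A_i)$ at an antitone argument.

An *$(F,n)$-set simulation* is a sequence $Z_0,\dots,Z_n$ of sets of positions with this property: if $(A,B)\in Z_j$, $o\in F\cup\Lambda$ and $\|o\|\le j$, then every $o$-move from $(A,B)$ contains a position in $Z_{j-\|o\|}$. For nullary $o$ this says that there is no $o$-move. An *$F$-set simulation* is a single set $Z$ satisfying the same condition without indices.

**Theorem 2.** *Let $F\subseteq\Omega$. No expression of $\mathcal L(F)$ of degree at most $n$ separates $(A,B)$ if and only if $(A,B)\in Z_n$ for some $(F,n)$-set simulation. No expression of $\mathcal L(F)$ separates $(A,B)$ if and only if $(A,B)$ belongs to some $F$-set simulation.*

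The position $(\{p\},\{q\})$ thus characterizes $p\preceq_Fq$.

*Proof.* Given a set simulation, we show by induction on $e=o(e_1,\dots,e_r)$ that $e$ separates no position of $Z_j$ when $\deg e\le j$. If it did, $([\![e_i]\!],\overline{[\![e_i]\!]})_i$ would be an $o$-move from that position. One of its members lies in $Z_{j-\|o\|}$ and is separated by the corresponding $e_i$, a contradiction.

Conversely, let $Z_j$ consist of the positions that no expression of degree at most $j$ separates. If $e_1,\dots,e_r$ separate the members of an $o$-move from $(A,B)$, then
$$A\subseteq o(L_1,\dots,L_r)\subseteq[\![o(e_1,\dots,e_r)]\!]\subseteq o(U_1,\dots,U_r)\subseteq\overline B.$$
So the $Z_j$ form a set simulation. The same proof works without degrees. ∎

For finite structures there are only $2^{|E|}$ subsets of $E$. We can list the definable ones in exponential time by closing under the operations. Hence **both problems are in EXPTIME for every $F$.**

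## 3. Class I

For a nonempty family $L$ of subsets of the finite set $E$, let $\langle L\rangle$ be its closure under binary unions and intersections. Define
$$J_p=\bigcap\{X\in L:p\in X\}\quad\Big(p\in\bigcup L\Big),\qquad M_q=\bigcup\{X\in L:q\notin X\}\quad\Big(q\notin\bigcap L\Big).$$
Let $\mathcal J(L)$ consist of $\bigcap L$ and the sets $J_p$. Let $\mathcal M(L)$ consist of $\bigcup L$ and the sets $M_q$.

**Lemma 3.** *Every member of $\langle L\rangle$ is the union of a nonempty subfamily of $\mathcal J(L)$ and the intersection of a nonempty subfamily of $\mathcal M(L)$. Membership in $\langle L\rangle$ is decidable in polynomial time. The step "add to $L$ a set outside $\langle L\rangle$" can be repeated at most $|E|^2+2|E|$ times.*

*Proof.* Write $p\le q$ if every member of $L$ containing $p$ contains $q$. Every $X\in\langle L\rangle$ is upward closed and satisfies $\bigcap L\subseteq X\subseteq\bigcup L$. Conversely, any such $X$ satisfies
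$$X=\Big(\bigcap L\Big)\cup\bigcup_{p\in X}J_p=\Big(\bigcup L\Big)\cap\bigcap_{q\notin X}M_q .$$
So $\langle L\rangle$ is determined by $\le$, $\bigcap L$ and $\bigcup L$. Each step must shrink one of the first two or enlarge the third. ∎

Let $F$ be in Class I. We claim that **intersection is expressible in $\mathcal L(F)$, and union is expressible if $F$ contains a residual.** This follows from three observations.

* $X\cap Y=X-(X-Y)$.
* Difference and a residual express $0=R-R$, then $1=0/0=0\backslash0$, and then $\overline X=1-X$.
* Complement and the map $X\mapsto0'/X=X\backslash0'=\overline{X^{-1}}$ are order-reversing involutions. Either one makes $\cap$ and $\cup$ interdefinable by De Morgan's laws.

The algorithm starts with $L=\{[\![R]\!]:R\in\Lambda\}$. Put $\mathcal B=\mathcal J(L)\cup\mathcal M(L)$ if $F$ contains a residual, and $\mathcal B=\mathcal J(L)$ otherwise. While some operation of $F$ (possibly nullary), applied to members of $\mathcal B$, gives a set outside $\langle L\rangle$, add that set to $L$ and update $\mathcal B$. By Lemma 3 this takes polynomial time. By the claim, every member of $L$ is definable.

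At termination $\langle L\rangle$ is closed under $F$. To see this, decompose the arguments by Lemma 3. Composition, converse and projections distribute over unions. Complement and coprojections turn unions of nonempty families into intersections. For difference and the residuals, use
$$\bigcup_iX_i-\bigcup_jY_j=\bigcup_i\bigcap_j(X_i-Y_j),\qquad \Big(\bigcap_iX_i\Big)\Big/\Big(\bigcup_jY_j\Big)=\bigcap_{i,j}X_i/Y_j,$$
and the mirror image of the second law.

Thus all definable sets lie in $\langle L\rangle$. It follows that $p\preceq_Fq$ if and only if every member of $L$ containing $p$ contains $q$.

Each iteration raises the degree needed to define the members of $L$ by $O(|L|)$. This gives the polynomial degree bound and proves Theorem 1 for Class I.

## 4. Class II

Let $F$ be in Class II, with $\circ\in F$.

### Upper bound

We maintain a family $L$ of definable subsets of $1'$. Initially $L$ is empty, and we put $\langle\emptyset\rangle=\mathcal J(\emptyset)=\emptyset$. Composition of subsets of $1'$ is intersection, so the members of $\mathcal J(L)$ are definable.

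The *letters* are the values of the relation names, their converses if ${}^{-1}\in F$, the constants in $F$, and the members of $\mathcal J(L)$. A *word value* is a composition of one or more letters. Every word value is definable.

Whether a given subset of $E$ is a word value can be decided in polynomial space: guess the letters one at a time, store only the current product, and apply Savitch's theorem. So we can enumerate all word values in polynomial space.

While there are a word value $X$ and a projection or coprojection $o\in F$ with $o(X)\notin\langle L\rangle$, add $o(X)$ to $L$. By Lemma 3 there are polynomially many iterations.

At termination, every definable set is the union of a nonempty family of word values. We prove this by induction on expressions. It is immediate for names, constants, $\cup$, $\circ$ and ${}^{-1}$. A projection or coprojection of such a union is a union or intersection of members of $\langle L\rangle$. By Lemma 3 it is then the union of a nonempty family of letters.

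Consequently $p\preceq_Fq$ if and only if every word value containing $p$ contains $q$. This is decidable in polynomial space.

A shortest word with a given value has length at most $2^{|E|}$. With balanced brackets, it adds at most $|E|$ to the degree of its letters. Each iteration therefore raises degrees by a polynomial amount, which gives the degree bound.

### Lower bound

Inclusion and equivalence of nondeterministic finite automata over $\{1,2\}$ are PSPACE-hard [14]. We may ignore the empty word, which can be checked separately.

Turn each of the two automata into a graph with relations $R_1,R_2$ and distinct nodes $a,b$, such that no edge leaves $b$ and a nonempty word labels a path from $a$ to $b$ exactly when it is accepted. Add two *source* nodes and two *sink* nodes. To both relations add all pairs whose first component is a source or whose second component is a sink. This creates no new paths between old nodes. Interpret any further names as $R_1$.

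For a nonempty word $w$, let $R_w$ be the corresponding composition. It contains all the added pairs. So in both structures
$$R_w\circ R_v^{-1}=R_w^{-1}\circ R_v=1.$$
Every row and column of $R_w$, $R_w^{-1}$, $0'$ and $1$ has at least two elements. Composing any of these with $0'$ or $1$, on either side, gives $1$. Their projections are $1'$.

By induction, each expression of $\mathcal L(F)$ agrees on both structures with one and the same finite union of terms $0,\ 1,\ 1',\ 0',\ R_w,\ R_w^{-1}$.

The arrow $(a,b)$ belongs to $1$ and $0'$, and does not belong to $0$, $1'$ or any $R_w^{-1}$. It belongs to $R_w$ exactly when $w$ is accepted. Thus, on the two marked arrows, $\preceq_F$ is language inclusion and $\equiv_F$ is language equality. This proves Theorem 1 for Class II.

## 5. A representation theorem

Let $Q$ be a finite nonempty set of *colours*. Let $\Phi\subseteq Q^3$ be invariant under permutations of the coordinates. We think of $\Phi$ as a set of forbidden triangles. For $X,Y\subseteq Q$ define the *bracket*
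$$[X,Y]=\{c\in Q:\ X\times Y\times\{c\}\subseteq\Phi\}.$$
Let $m\notin Q$ be an extra colour. Signs $\pm$ are identified with $\pm1$.

**Theorem 4.** *From $(Q,\Phi)$ one can compute in deterministic polynomial time a finite set $V$ and pairwise disjoint, nonempty, symmetric relations $T_c^\epsilon$ on $V$, for $c\in Q\cup\{m\}$ and $\epsilon=\pm$, with $1'\subseteq T_m^+$ and the following properties. Call the relations*
$$T^\epsilon(X)=\bigcup_{c\in X\cup\{m\}}T_c^\epsilon\qquad(X\subseteq Q)$$
thin. *Then:*

* **(a)** $T^\epsilon(X)\circ T^\eta(Y)=\overline{T^{-\epsilon\eta}([X,Y])}$.
* **(b)** *For thin $A,A'$, the products $A\circ\overline{A'}$ and $\overline{A'}\circ A$ equal $0'$ if $A\subseteq A'$, and equal $1$ otherwise. Also $\overline A\circ\overline{A'}=1$.*
* **(c)** *Every row of a thin relation, and of its complement, has at least two elements.*

This resembles a finite representation of a relation algebra with a flexible atom. The existence of such representations in general is the Flexible Atom Conjecture (see [2]). We need only the products listed above, and neither use nor prove that conjecture.

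The proof has three steps. Step 1 realizes the permitted triangles; it is inspired by the finite covers of [4]. Step 2 obtains (a). Step 3 obtains (b) and (c) by placing random copies of a graph on the lines of a triangle-free geometry, a technique from Ramsey theory [6].

### Step 1: a graph with exactly the permitted triangles

We construct a simple graph $S$, edge-coloured by $Q$, in which every colour occurs and the following holds.

**(S)** Let $xy$ be an edge of colour $c$, and let $a,b\in Q$. There is a vertex $z$ with $xz$ of colour $a$ and $zy$ of colour $b$ if and only if $(a,b,c)\notin\Phi$.

Let $\Delta=\{1,2,4,8\}\subseteq\mathbb Z_{15}$. It is closed under doubling. The sums of two distinct elements are $3,5,6,9,10,12$, and $-\Delta=\{7,11,13,14\}$. Hence no sum of two or three elements of $\Delta$ is zero, and for $d,d'\in\Delta$ we have $d+d'\in\Delta$ only if $d=d'$.

The vertices of $S$ are the tuples $x=(g,d,a,b)\in\mathbb Z_{15}\times\Delta\times Q^2$. Call $g$ the *level* of $x$. Define a partial function $\kappa_x$ on $\Delta$ by $\kappa_x(d)=a$ and $\kappa_x(2d)=b$. From $x$ draw

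* an arc of colour $b$ to every vertex of level $g+2d$;
* an arc of colour $a$ to every vertex $y$ of level $g+d$ such that $\kappa_y(d)$ is defined and $(a,b,\kappa_y(d))\notin\Phi$.

An arc from $x$ with level difference $e$ has colour $\kappa_x(e)$. There are no loops or opposite arcs, so forgetting the orientation gives a simple graph. Every colour occurs on an arc of the first kind.

No triangle is cyclically oriented. So every triangle has the form $x\to y\to z$, $x\to z$, with level differences $d,d,2d$. The domain of $\kappa_x$ is then $\{d,2d\}$. Since $4d\ne d$, this forces $x=(g,d,a,b)$ for some $g,a,b$. The colours of the triangle are $a,b,\kappa_y(d)$, and this triple is outside $\Phi$ because the arc $x\to y$ exists.

Conversely, let $xy$ have colour $c$ and let $(a,b,c)\notin\Phi$. By symmetry assume $x\to y$, with levels $g$ and $g+d$. Then $\kappa_x(d)=c$. The vertex $z=(g-d,d,a,b)$ has an arc of colour $a$ to $x$ and an arc of colour $b$ to $y$. This proves (S).

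### Step 2: a signed extension and its double cover

Give every edge of $S$ the sign $-$. The sign of a walk is the product of the signs of its edges. We extend $S$ to a signed graph $H$, with all new edges of colour $m$, such that:

**(H1)** The triangles of sign $-$ are exactly the triangles of $S$.

**(H2)** Any two distinct nonadjacent vertices are joined by $m$-coloured paths of length two of both signs. The ends of an edge of $S$ are joined by such a path of sign $-$.

Consider all functions $I$ from a set of one or two vertices of $S$ to $\{\pm\}$, subject to $I(s)I(s')=-1$ if the domain is an edge $ss'$. For each such $I$, add two new vertices $(I,0)$ and $(I,1)$. Join both to each $s\in\operatorname{dom}I$ with sign $I(s)$. Join $(I,0)$ to $(J,1)$ with sign $+$ whenever $I$ and $J$ have disjoint domains.

No triangle has three new vertices, since these induce a bipartite graph. None has exactly two, by disjointness of domains. A triangle with one new vertex has sign $+$ by the condition on $I$. So (H1) holds.

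Now repeat the following as long as possible. Choose distinct nonadjacent new vertices and a sign $\epsilon$ such that all paths of length two between them have sign $\epsilon$. Join them by an edge of sign $\epsilon$. This preserves (H1) and stops after polynomially many steps.

We check (H2). For two old vertices, use the vertices $(I,0)$. For an old vertex $s$ and a nonadjacent $(I,j)$, use the two vertices $(J,1-j)$ with $\operatorname{dom}J=\{s\}$. For two new vertices, use the stopping condition and the fact that every edge at a new vertex has colour $m$.

Add at every vertex of $H$ a loop of colour $m$ and sign $+$. From now on "edge" includes loops. Put $B=V(H)\times\{\pm\}$ and
$$B_c^\epsilon=\{((x,i),(y,j)):\ xy\text{ is an edge of colour }c\text{ and sign }\epsilon ij\}.$$
These relations are pairwise disjoint, nonempty and symmetric. The relation $B_m^+$ contains the diagonal, and every row of $B_m^-$ is nonempty. Put $B^\epsilon(X)=\bigcup_{c\in X\cup\{m\}}B_c^\epsilon$. We claim that
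$$B^\epsilon(X)\circ B^\eta(Y)=\overline{B^{-\epsilon\eta}([X,Y])}.\tag{1}$$

Consider a pair $((x,i),(y,j))$ and put $\theta=\epsilon\eta ij$. The pair is in the left side exactly when there is a walk $x,z,y$ of sign $\theta$, with first colour in $X\cup\{m\}$ and second colour in $Y\cup\{m\}$. It is outside the right side exactly when $xy$ is an edge of sign $-\theta$ with colour in $[X,Y]\cup\{m\}$. There are three cases.

* If $xy$ is not an edge, the walk exists by (H2).
* If $xy$ has sign $\theta$, the walk exists. Use (H2) for an edge of $S$, and the walk $x,x,y$ otherwise.
* Suppose $xy$ has sign $-\theta$. A walk $x,z,y$ with a repeated vertex has the sign of $xy$. So a walk of sign $\theta$ must complete a triangle of sign $-$. By (H1) and (S), a suitable walk exists exactly when $xy$ has a colour $c\in Q$ and $(a,b,c)\notin\Phi$ for some $a\in X$, $b\in Y$. This says that the colour of $xy$ is outside $[X,Y]\cup\{m\}$.

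This proves (1).

### Step 3: making all points alike

Let $\nu=|B|$. Since $S$ has at least 60 vertices, $\nu>1000$. Choose a prime $p$ with $\nu^5\le p\le2\nu^5$. Put $V=\mathbb F_p^3$ and $h=(p-1)/2$.

The $p+1$ directions $(1,t,t^2)$, $t\in\mathbb F_p$, and $(0,0,1)$ form a nondegenerate conic in the projective plane. We use two standard facts for odd $p$ [11]. No three points of the conic lie on a projective line. A point off the conic lies on at most two tangents, and hence on at least $h$ secants.

By a *line* we now mean an affine line of $V$ in one of these directions. Two points are *collinear* if they lie on a common line; equal points count as collinear. The two facts give:

**(G1)** Three pairwise collinear points lie on one line. In particular, a point outside a line is collinear with at most one point of that line.

**(G2)** Two noncollinear points $x,y$ are joined by $h$ paths $x,\ell,z,\ell',y$, with $x,z\in\ell$ and $z,y\in\ell'$, whose $2h$ lines are all different.

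For (G2), take a secant through the direction of $y-x$, and write $y-x$ as a combination of its two conic directions. Different secants use disjoint pairs of directions.

Each point lies on $p+1$ lines and is collinear with exactly $p^2$ points.

We next choose labellings $\lambda_\ell:\ell\to B$, one for each line, such that:

**(L1)** Each $\lambda_\ell$ takes every value at least twice.

**(L2)** For every $x\in V$ and $b\in B$, some line $\ell\ni x$ has $\lambda_\ell(x)=b$.

**(L3)** For noncollinear $x,y$, every element of $B^4$ equals $(\lambda_\ell(x),\lambda_\ell(z),\lambda_{\ell'}(z),\lambda_{\ell'}(y))$ for some path in (G2).

Choose all labels independently and uniformly. For (L1), fix two disjoint sets of $h$ points on each line and require every value on each set. In total there are at most
$$2\nu(p+1)p^2+\nu p^3+\nu^4p^6\le3\nu^4p^6$$
requirements. Each asks that one of at least $h$ trials succeeds. A trial prescribes at most four labels, and the trials of one requirement involve disjoint sets of labels. The expected number of failed requirements is therefore at most
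$$3\nu^4p^6e^{-h/\nu^4}\le192\,\nu^{34}e^{-\nu/3}<1.$$

To make the choice deterministic, fix the labels one at a time without increasing the conditional expectation. The conditional failure probability of a requirement is a product over its trials, with each factor equal to $1$ or to $1-\nu^{-j}$ for some $0\le j\le4$. It can be computed exactly in polynomial time. So we find the labellings in polynomial time.

Define
$$T_c^\epsilon=\{(x,y):\ \text{some line }\ell\ni x,y\text{ has }(\lambda_\ell(x),\lambda_\ell(y))\in B_c^\epsilon\}.$$
These relations are symmetric. They are pairwise disjoint, because distinct points share at most one line and diagonal pairs belong only to $T_m^+$. By (L2) and (L1),
$$\text{every row of every }T_c^\epsilon\text{ has at least two elements.}\tag{2}$$

Thin relations contain only collinear pairs. For any two points, at least $p^3-2p^2\ge2$ points are collinear with neither. Together with (2), this proves (c) and the last assertion of (b).

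*Proof of (a).* A noncollinear pair belongs to the right side, and it belongs to the left side by (L3).

Let $x\ne y$ lie on a line $\ell$. By (G1), any intermediate point for the composition lies on $\ell$. Since $\lambda_\ell$ is onto, the assertion for $(x,y)$ follows from (1).

A pair $(x,x)$ is in the left side exactly when $\epsilon=\eta$, by symmetry, disjointness and (2). The same is true of the right side.

*Proof of the rest of (b).* Let $x\neq y$, and choose a line $\ell$ through $x$ that misses $y$. Every row of $B_m^+$ and $B_m^-$ is nonempty, so by (L1) there are two points $z\in\ell$ with $(x,z)\in A$. By (G1), one of them is not collinear with $y$. Hence $(x,y)\in A\circ\overline{A'}$.

A pair $(x,x)$ belongs to $A\circ\overline{A'}$ exactly when row $x$ of $A-A'$ is nonempty. By (2), this holds exactly when $A\not\subseteq A'$. Taking converses gives the result for $\overline{A'}\circ A$. Theorem 4 is proved. ∎

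## 6. Class III

### 6.1 From expressions to brackets

Put
$$F_0=\Omega\setminus\{\cup,\cap,-\},\qquad F_\cap=\Omega\setminus\{\cup,-,{}^c,0'\},\qquad F_\cup=\Omega\setminus\{\cap,-,{}^c,0'\}.$$

**Lemma 5.** *Every $F$ in Class III contains one of $/,\ \backslash,\ {}^c$, and is contained in one of $F_0,F_\cap,F_\cup$.*

*Proof.* Since $F$ is not in Class I, it omits $-$. If $\cap\in F$, then $F$ contains a residual, omits $\cup$ and does not negate. So $F\subseteq F_\cap$.

If $\cap\notin F$, then $F$ contains ${}^c$ or a residual, since it is not in Class II. If also $\cup\in F$, then $F$ does not negate. So it omits ${}^c$, contains a residual and omits $0'$, which gives $F\subseteq F_\cup$. Otherwise $F\subseteq F_0$. ∎

In the setting of Theorem 4, write
$$P(X)=T^+(X),\qquad K(Z)=\overline{T^-(Z)}.$$
All these relations are symmetric, so (a) gives
$$P(X)\circ P(Y)=K([X,Y]),\tag{3}$$
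$$K(Z)/P(Y)=P(Y)\backslash K(Z)=\overline{\overline{K(Z)}\circ P(Y)}=P([Z,Y]).\tag{4}$$

The next lemma bounds what the three large fragments can define.

**Lemma 6.** *Let $(\mathcal P_n)_{n\ge0}$ and $(\mathcal N_n)_{n\ge0}$ be increasing sequences of families of subsets of $Q$. Suppose that, with brackets taken elementwise,*
$$[\mathcal P_n,\mathcal P_n]\cup[\mathcal N_n,\mathcal N_n]\subseteq\mathcal N_{n+1},\qquad[\mathcal N_n,\mathcal P_n]\subseteq\mathcal P_{n+1}.\tag{5}$$
*Interpret every relation name as some $P(X)$ with $X\in\mathcal P_0$, and put*
$$\mathcal A_n=\{0,1',1\}\cup\{P(X):X\in\mathcal P_n\}\cup\{K(Z):Z\in\mathcal N_n\}.$$
*Let $e$ have degree at most $n$.*

1. *If $e\in\mathcal L(F_0)$, then the value of $e$ or its complement is in $\mathcal A_n$.*
2. *If $e\in\mathcal L(F_\cap)$, every $\mathcal P_j$ is closed under $\cap$, and every $\mathcal N_j$ is closed under $\cup$, then the value of $e$ is in $\mathcal A_n$.*
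3. *Statement 2 also holds with $\cap$ and $\cup$ exchanged throughout.*

*Proof.* We use induction on $e$. All the relations concerned are symmetric. By (c), each of them other than $0$ and $1'$ has at least two elements in every row, so composing it with $0'$ or $1$ gives $1$. Projections and coprojections give only $0$ or $1'$.

For statement 1, all other nontrivial compositions are covered by (a), (b) and (5). A residual consists of one composition together with complements and a converse.

For statements 2 and 3, note that for all $X$ and $Z$,
$$0\subseteq1'\subseteq P(X)\subseteq K(Z)\subseteq1 .$$
So the only nontrivial intersections are
$$P(X)\cap P(Y)=P(X\cap Y),\qquad K(X)\cap K(Y)=K(X\cup Y),$$
and dually for unions.

For composition, use (3) and the equations $P(X)\circ K(Z)=K(Z)\circ P(X)=K(Z)\circ K(Z')=1$, which follow from (b).

For the left residual, use (4) and the following consequences of (b):
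$$P(X)/P(Y)\in\{0,1'\},\qquad K(X)/K(Y)\in\{0,1'\},\qquad P(X)/K(Z)=0.$$
The cases involving constants are $A/0=1/A=1$ and $A/1'=A$, together with $A/1=0$ for $A\ne1$, $0/A=0$ for $A\ne0$, and $1'/A=0$ for $A\notin\{0,1'\}$. Finally, $A'\backslash A=(A/A')^{-1}$ for symmetric $A,A'$. ∎

### 6.2 An EXPTIME-hard game

For a binary relation $\alpha$ between two sets, let $\alpha W$ be the image of $W$, and put $\alpha^*U=\{x:\alpha\{x\}\subseteq U\}$. Then
$$\alpha W\subseteq U\iff W\subseteq\alpha^*U,\qquad\alpha^{-1}\overline U=\overline{\alpha^*U},\qquad(\alpha^{-1})^*\,\overline W=\overline{\alpha W}.\tag{6}$$

A *game* consists of a finite set $D$, a subset $I\subseteq D$, and a finite list $(\alpha_a,\beta_a)_{a\in\Sigma}$ of pairs of relations on $D$. Define $\mathcal W_0=\{\emptyset\}$ and
$$\mathcal W_{n+1}=\mathcal W_n\cup\{W\subseteq D:\ \alpha_aW,\ \beta_aW\in\mathcal W_n\text{ for some }a\}.$$
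The *rank* $\rho(W)$ is the least $n$ with $W\in\mathcal W_n$, or $\infty$ if there is none. Put
$$\rho_a(W)=\max\{\rho(\alpha_aW),\rho(\beta_aW)\}.$$
Both $\rho$ and $\rho_a$ are monotone, and $\rho(W)\le\rho_a(W)+1$.

The next lemma is a form of the known hardness of intersecting top-down tree automata [13]. We include a proof.

**Lemma 7.** *Deciding whether $\rho(I)<\infty$ is EXPTIME-hard. There are games of size $s^{O(1)}$ with $2^s\le\rho(I)<\infty$.*

*Proof.* EXPTIME equals alternating polynomial space [5]. Take an alternating one-tape machine that stays within cells $1,\dots,s$ and has two transitions, possibly equal, for each nonhalting state and tape symbol.

Let $D$ consist of control tokens $(q,i)$, cell tokens $(i,\gamma)$ and an error token $\bot$. A configuration is a set consisting of one control token and one token for each cell. Let $I$ be the initial configuration.

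For a transition $\tau$ from state $q$ on symbol $\gamma$, and a position $i$ at which it stays on the tape, define a function $\delta_{\tau,i}$ on $D$. It updates $(q,i)$ and $(i,\gamma)$ according to $\tau$, fixes the cell tokens at other positions, and sends everything else to $\bot$. The list of the game contains:

* $(\delta_{\tau,i},\delta_{\tau,i})$, for each transition $\tau$ from an existential state;
* $(\delta_{\tau,i},\delta_{\tau',i})$, for the two transitions $\tau,\tau'$ from a universal state on a given symbol;
* $(\delta,\delta)$, where $\delta$ relates cell tokens and accepting control tokens to nothing, and all other tokens to $\bot$.

Every set containing $\bot$ has infinite rank. Applied to a configuration, a pair either produces $\bot$, performs a legal step, or erases an accepting configuration. So the rank of a configuration is one more than the least height of an accepting computation tree from it, and is infinite if there is no such tree.

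For the second assertion, use a machine that counts to $2^s$ and then accepts. ∎

### 6.3 Encoding the game by brackets

Since $\Phi$ must be symmetric, any rule we encode can also be run backwards. We therefore build the game from gadgets that are sound in both directions.

**Types.** Each *positive type* $x$ has a data set $D_x$ and a monotone rank function $\rho_x$ on the subsets of $D_x$.

| Type | Data set | Rank function |
|---|---|---|
| $w$, and $w_a$ for $a\in\Sigma$ | $D$ | $\rho$ |
| $u_a$ and $v_a$ for $a\in\Sigma$ | $D$ | $\rho_a$ |
| the target $t$ | $\{\omega\}$ | $\emptyset\mapsto0,\ \{\omega\}\mapsto\rho(I)$ |
| the *keys* $k_1,\dots,k_l$ | $\emptyset$ | $0$ |

A *gadget* $(u,k\mid r,s;\ \alpha,\beta)$ consists of positive types $u,k,r,s$, where $k$ is a key, and relations $\alpha\subseteq D_u\times D_r$ and $\beta\subseteq D_u\times D_s$. We use the gadgets below. Every occurrence of $\bullet$, for every $a$, denotes a different key, and these keys are numbered $k_3,\dots,k_l$.

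1. $(k_i,k_i\mid k_{i+2},k_{i+1};\ \emptyset,\emptyset)$, for $1\le i\le l-2$.
2. $(k_1,k_2\mid w,\bullet;\ \emptyset,\emptyset)$.
3. $(w,\bullet\mid w_a,\bullet;\ \mathrm{id},\emptyset)$, for $a\in\Sigma$.
4. $(u_a,\bullet\mid w,w_a;\ \alpha_a,\beta_a)$, for $a\in\Sigma$.
5. $(u_a,\bullet\mid v_a,\bullet;\ \mathrm{id},\emptyset)$, for $a\in\Sigma$.
6. $(u_a,\bullet\mid w,v_a;\ \mathrm{id},\mathrm{id})$, for $a\in\Sigma$.
7. $(t,\bullet\mid w,\bullet;\ \{\omega\}\times I,\emptyset)$.

Every gadget satisfies, for all $W\subseteq D_u$,
$$\rho_u(W)\le\max\{\rho_r(\alpha W),\rho_s(\beta W)\}\le\rho_u(W)+1.\tag{7}$$
For gadget 6 this follows from $\rho\le\rho_a+1$. For all the others, the first inequality is an equality.

Each gadget $g$ is also regarded as a new, *negative* type. It has two *rules*, the multisets $\{u,k,g\}$ and $\{r,s,g\}$. In the list above, all the unordered pairs $\{u,k\}$ and $\{r,s\}$ are different, and the two pairs of any one gadget are disjoint. Hence:

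**(U)** For any two types $x,y$, possibly equal, there is at most one type $z$ such that $\{x,y,z\}$ is a rule.

**Two variants.** We give each gadget $g$ a data set $D_g$ and relations $f_x\subseteq D_x\times D_g$ for $x\in\{u,k,r,s\}$. These relations depend on $g$, and $f_k$ is necessarily empty. We do this in two ways.

* *Variant $\cap$.* Let $D_g=D_r\sqcup D_s$. Let $f_r,f_s$ be the inclusions, and let $f_uW=\alpha W\sqcup\beta W$.
* *Variant $\cup$.* Let $D_g=D_u$, $f_u=\mathrm{id}$, $f_r=\alpha^{-1}$ and $f_s=\beta^{-1}$.

**Colours.** Let $Q$ consist of all pairs $(x,d)$, where $x$ is a type and $d\in D_x\sqcup\{*\}$. The new element $*$ is related to nothing by any $f_x$. Let $\Phi$ consist of all permutations of the triples
$$\big((x,d),(y,d'),(g,d'')\big)$$
such that $g$ is negative, $\{x,y,g\}$ is a rule, $(d,d'')\notin f_x$ and $(d',d'')\notin f_y$. Both $Q$ and $\Phi$ are computable from the game in polynomial time. The rank functions are used only in the analysis.

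**Messages.** For a positive type $x$ and $U\subseteq D_x$, and for a negative type $g$ and $Z\subseteq D_g$, define the *messages*
$$\langle x,U\rangle=\{x\}\times(U\cup\{*\}),\qquad\langle g,Z\rangle=\{g\}\times((D_g\setminus Z)\cup\{*\}).$$
Messages are nonempty subsets of $Q$. The bracket of two messages is empty unless their types extend to a rule. For a rule $\{x,y,g\}$, property (U) and the definition of $\Phi$ give
$$[\langle x,U\rangle,\langle y,U'\rangle]=\langle g,\ f_xU\cup f_yU'\rangle,\tag{8}$$
$$[\langle g,Z\rangle,\langle y,U'\rangle]=\begin{cases}\langle x,\ f_x^*Z\rangle&\text{if }f_yU'\subseteq Z,\\ \emptyset&\text{otherwise.}\end{cases}\tag{9}$$

For a positive type $x$, define the *code* of $U\subseteq D_x$ by
$$\hat x(U)=\langle x,U\rangle\ \text{ in variant }\cap,\qquad\hat x(U)=\langle x,\overline U\rangle\ \text{ in variant }\cup,$$
where the complement is taken in $D_x$. A key $k$ has a single message, written $\hat k$.

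In both variants, every gadget satisfies
$$\big[[\hat r(U),\hat s(U')],\ \hat k\big]=\hat u(\alpha^*U\cap\beta^*U'),\tag{merge}$$
$$\big[[\hat u(W),\hat k],\ \hat s(\beta W)\big]=\hat r(\alpha W).\tag{split}$$
In variant $\cap$, these follow directly from (8) and (9). In variant $\cup$, also use (6). There, the side condition of (9) in the split is $\overline{\beta^*\beta W}\subseteq\overline W$, which holds because $W\subseteq\beta^*\beta W$.

**The instance.** Apply Theorem 4 to $(Q,\Phi)$. Let $G$ be the structure on $V$ with
$$R_1=P(\hat k_1),\qquad R_2=P(\hat k_2),$$
and with any further names interpreted as $R_1$. Choose two colours as follows.

* In variant $\cap$, let $c_1=(t,\omega)$ and let $c_2$ be any colour of negative type.
* In variant $\cup$, let $c_1=(t,*)$ and $c_2=(t,\omega)$.

In either variant, $\hat t(\{\omega\})$ contains $c_1$ but not $c_2$. Every other positive message contains both or neither.

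Choose arrows $p_i\in T^+_{c_i}$ for $i=1,2$. Then $p_i\in P(X)$ if and only if $c_i\in X$. Both arrows lie outside $1'$ and inside every $K(Z)$. The instance consists of two copies of $G$, marked by $p_1$ and $p_2$.

### 6.4 Correctness

**Lemma 8.** *In either variant, if $\rho(I)<\infty$, then each of $\mathcal L(\{\circ,/\})$, $\mathcal L(\{\circ,\backslash\})$ and $\mathcal L(\{\circ,{}^c\})$ defines a relation on $G$ that contains $p_1$ but not $p_2$.*

*Proof.* Fix one of these fragments. Call $X\subseteq Q$ *available* if $P(X)$ is definable in it. By (3) and (4), if $X,Y,Y'$ are available, then so is $[[X,Y],Y']$. So we may merge and split.

The keys $\hat k_1,\hat k_2$ are available. Splitting at the gadgets 1 makes all keys available. Splitting at gadget 2 gives $\hat w(\emptyset)$.

We show by induction on $\rho(W)<\infty$ that $\hat w(W')$ is available for some $W'\supseteq W$. Rank 0 has just been treated. Otherwise choose $a$ with $\rho_a(W)<\rho(W)$. By induction there are available $\hat w(U)$ and $\hat w(U')$ with $U\supseteq\alpha_aW$ and $U'\supseteq\beta_aW$. Put $W'=\alpha_a^*U\cap\beta_a^*U'$, which contains $W$. Then:

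* splitting at gadget 3 gives $\hat w_a(U')$;
* merging at gadget 4 gives $\hat u_a(W')$;
* splitting at gadget 5 gives $\hat v_a(W')$;
* splitting at gadget 6 gives $\hat w(W')$.

Thus $\hat w(U)$ is available for some $U\supseteq I$. Merging at gadget 7 gives $\hat t(\{\omega\})$. The relation $P(\hat t(\{\omega\}))$ contains $p_1$ but not $p_2$. ∎

**Lemma 9.** *In variant $\star\in\{\cap,\cup\}$, every expression of $\mathcal L(F_0)$ or $\mathcal L(F_\star)$ of degree less than $\rho(I)$ defines a relation containing both or neither of $p_1,p_2$.*

*Proof.* We assign a *cost* to every message. The cost of $\hat x(U)$ is $\rho_x(U)$. For a gadget $g=(u,k\mid r,s;\alpha,\beta)$, put
$$\operatorname{cost}\langle g,U\sqcup U'\rangle=\max\{\rho_r(U),\rho_s(U')\}\quad\text{in variant }\cap,$$
$$\operatorname{cost}\langle g,\overline W\rangle=\rho_u(W)\quad\text{in variant }\cup.$$

*Claim.* If two messages have cost at most $n$, their bracket is empty or a message of cost at most $n+1$.

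By (8), (9) and (6), the following table lists all nonempty brackets, up to exchanging the roles of $r$ and $s$. A dot stands for any data satisfying the side condition of (9). In the last three rows, the negative message $\mu$ is $\langle g,U\sqcup U'\rangle$ in variant $\cap$ and $\langle g,\overline W\rangle$ in variant $\cup$.

| Arguments | Result in variant $\cap$ | Result in variant $\cup$ |
|---|---|---|
| $\hat r(U),\ \hat s(U')$ | $\langle g,U\sqcup U'\rangle$ | $\langle g,\overline{\alpha^*U\cap\beta^*U'}\rangle$ |
| $\hat u(W),\ \hat k$ | $\langle g,\alpha W\sqcup\beta W\rangle$ | $\langle g,\overline W\rangle$ |
| $\mu,\ \hat k$ | $\hat u(\alpha^*U\cap\beta^*U')$ | $\hat u(W)$ |
| $\mu,\ \hat s(\cdot)$ | $\hat r(U)$ | $\hat r(\alpha W)$ |
| $\mu,\ \hat u(\cdot)$ | $\hat k$ | $\hat k$ |

The first inequality of (7) and monotonicity give
$$\rho_u(\alpha^*U\cap\beta^*U')\le\max\{\rho_r(U),\rho_s(U')\}.$$
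This bounds the two entries involving $\alpha^*U\cap\beta^*U'$. The second inequality of (7) bounds the two entries involving $\alpha W$. The other entries are immediate. This proves the claim.

Let $\mathcal P_n$ consist of $Q$ and all unions of positive messages of pairwise different types, each of cost at most $n$. The empty union is allowed. Define $\mathcal N_n$ in the same way from negative messages. Then $\hat k_1,\hat k_2\in\mathcal P_0$.

We check (5). If one argument of a bracket is empty, the result is $Q$. If both are nonempty and one contains colours of two different types, the result is empty by (U). This includes the case where one argument is $Q$.

Otherwise both arguments are messages. No rule has two negative types, so two negative messages give $\emptyset$. Two positive messages give $\emptyset$ or a negative message. A negative and a positive message give $\emptyset$ or a positive message. The claim bounds the costs, so (5) holds.

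Next we check the closure conditions of Lemma 6. For positive $x$ and negative $g$,
$$\langle x,U\rangle\cap\langle x,U'\rangle=\langle x,U\cap U'\rangle,\qquad\langle g,Z\rangle\cup\langle g,Z'\rangle=\langle g,Z\cap Z'\rangle,$$
and the same equations hold with $\cap$ and $\cup$ exchanged.

In variant $\cap$, the cost of $\langle y,Y\rangle$ is monotone in $Y$ for every type $y$. Working one type at a time, we see that $\mathcal P_n$ is closed under $\cap$ and $\mathcal N_n$ under $\cup$. In variant $\cup$, the cost is antitone in $Y$. So $\mathcal P_n$ is closed under $\cup$ and $\mathcal N_n$ under $\cap$.

Lemma 6 now applies. If an expression as in the statement has degree $n<\rho(I)$, its value is a member of $\mathcal A_n$ or the complement of one. The message $\hat t(\{\omega\})$ has cost $\rho(I)>n$. Hence every member of $\mathcal P_n$ contains both or neither of $c_1,c_2$. It follows that every member of $\mathcal A_n$ contains both or neither of $p_1,p_2$. ∎

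### 6.5 End of the proof of Theorem 1

Let $F$ be in Class III, with $\circ\in F$. By Lemma 5, we can choose a variant $\star$ such that $F\subseteq F_0$ or $F\subseteq F_\star$. Also, $\mathcal L(F)$ includes one of the three fragments of Lemma 8.

From a game we compute $(G,p_1,p_2)$ in deterministic polynomial time. If $\rho(I)<\infty$, then $p_1\not\preceq_Fp_2$ by Lemma 8. If $\rho(I)=\infty$, then $p_1\equiv_Fp_2$ by Lemma 9. Since EXPTIME is closed under complement, Lemma 7 shows that both indistinguishability problems are EXPTIME-hard. The upper bound was proved in Section 2.

Finally, apply the construction to the games with $2^s\le\rho(I)<\infty$ from Lemma 7. The resulting instances have $|E|\le s^C$ for a constant $C$. Their marked arrows are distinguishable, but by Lemma 9 only in degree at least $2^s\ge2^{|E|^{1/C}}$. ∎

The hard instances use only two relations, both reflexive and symmetric. By the time hierarchy theorem [12], no fragment with composition in Class III has a polynomial-time indistinguishability test, even on such structures.
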